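\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Wavefronts with sign-changing diffusivity, convection and bistable reaction term: a short proof of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wavefronts of a scalar equation with convection, a bistable reaction and a diffusivity that is first positive and then negative. Berti, Corli and Malaguti showed that the admissible speeds, if any, form either a single point or a bounded interval, and that one speed can carry plateaus or a whole family of profiles. We give a short, self-contained proof of their theorem in its entirety. It rests on one contraction estimate and one integral identity. It needs neither the theory of critical speeds for monostable equations nor the slopes of solutions at singular points, and it applies to diffusivities that are merely continuous.
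\end{abstract}

\section{Introduction}\label{s:I}

The subject of this paper is the forward-backward parabolic equation
\begin{equation}\label{e:E}
\rho_t+f(\rho)_x=\left(D(\rho)\rho_x\right)_x+g(\rho),\qquad t\ge0,\ x\in\R,
\end{equation}
for a density $\rho\in[0,1]$. Equations of this kind occur in models of populations and of collective movements, where a negative diffusivity $D$ describes aggregation. A {\em traveling wave} $\rho(t,x)=\phi(x-ct)$, with {\em profile} $\phi=\phi(\xi)$ and {\em speed} $c$, formally satisfies
\begin{equation}\label{e:ODE}
\left(D(\phi)\phi'\right)'+\left(c-h(\phi)\right)\phi'+g(\phi)=0,\qquad h:=\dot f.
\end{equation}
Primes denote derivatives in $\xi$, and dots denote derivatives in the density. We only consider {\em wavefronts} whose profile is non-increasing and satisfies
\begin{equation}\label{e:infty}
\phi(-\infty)=1,\qquad\phi(\infty)=0.
\end{equation}
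Two numbers $\alpha,\gamma\in(0,1)$ are fixed throughout, and the hypotheses are:
\begin{itemize}
\item[(f)] $f\in C^1[0,1]$ and $f(0)=0$;
\item[(D)] $D\in C^0[0,1]$ is positive in $(0,\alpha)$ and negative in $(\alpha,1)$;
\item[(g)] $g\in C^0[0,1]$ vanishes at $0,\gamma,1$, is negative in $(0,\gamma)$ and is positive in $(\gamma,1)$.
\end{itemize}

For $D=1$ and $f=0$ it is classical that a bistable reaction selects a single speed \cite{FM}. Convection was added in \cite{MMM} for positive $D$, while sign-changing diffusivities without convection were treated in \cite{KR,MMMM}. Berti, Corli and Malaguti \cite{BCM3} combined the two effects and found that, when $\alpha\le\gamma$, both the speed and the profile can fail to be unique. Their main result, \cite[Theorem 2.1]{BCM3}, is Theorem \ref{th:main} below. Among later papers, \cite{CMP} allows several changes of sign of $D$ for a monostable reaction, and \cite{DJKZ} extends \cite{MMM} to the $p$-Laplacian with discontinuous coefficients. Both apply monostable results on subintervals, and neither covers Theorem \ref{th:main}. We know of no proof of that theorem other than the original one.

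The proof in \cite{BCM3} introduces four critical speeds of monostable problems and discusses the cases $\alpha>\gamma$, $\alpha=\gamma$, $\alpha<\gamma$ one at a time. It draws on \cite{BCM1,CdRM,CM} for the solvability of those problems, for estimates on their thresholds and for the existence of families of solutions. To show that the levels $\alpha$ and $\gamma$ are reached at finite values of $\xi$, it also uses results of the same papers on the behavior of solutions at singular points, together with a lower-solution.

Our proof uses none of these results. We keep the classical reduction of \eqref{e:ODE} to a first-order equation for $w=|D(\phi)\phi'|$ as a function of $\phi$, see \cite{FM,GK}, and then rely on two facts.

First, if each interval where $Dg$ has constant sign is run in the proper direction, then the equation is contractive. The final value of $w$ is therefore a continuous and monotone function of the speed and of the initial value. All the claims for $\alpha\le\gamma$ are read from the common zero set of three such functions.

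Second, the equation itself shows that $|Dg|/w$ is integrable. The length of the $\xi$-interval that a profile needs to pass between two levels is the integral of $|D|/w$. Hence there is nothing to prove at $\alpha$ if $\alpha\ne\gamma$, and a single inequality handles both sides of $\gamma$, whether or not $D$ vanishes there.

Several ingredients are known. The integrated form of the first-order equation is the basis of the method of Gilding and Kersner \cite{G,GK}. Unique solvability from one endpoint and monotonicity in $c$ are in \cite{CM}. The estimate by which we obtain them is the usual one for dissipative equations; the underlying linear equation for the difference of two solutions is used for uniqueness in \cite{DJKZ}, following \cite{MMM}. Monotone limits in the integrated equation appear in \cite{BCM1}. From \cite{BCM3} we retain three short arguments: the one giving $\phi'<0$ away from the zeros of $Dg$, the linear bound at $\gamma$ when $\alpha>\gamma$, and the comparison between speeds when $\alpha=\gamma$. Our contribution is to show that the two facts above replace all the remaining theory.

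Section \ref{s:main} contains the statement. In Section \ref{s:red} we pass to the first-order problem and decide which of its solutions come from profiles. Section \ref{s:first} consists of one lemma on the initial-value problem, and Section \ref{s:proof} proves the theorem.

\section{Main result}\label{s:main}

\begin{definition}\label{d:profile}
A {\em profile with speed} $c$ is a non-increasing, locally absolutely continuous function $\phi:\R\to[0,1]$ that satisfies \eqref{e:infty} and
\begin{equation}\label{e:weak}
\int_\R\Big[\left(D(\phi)\phi'-f(\phi)+c\phi\right)\psi'-g(\phi)\psi\Big]\,d\xi=0\qquad\mbox{for all }\psi\in C_0^\infty(\R).
\end{equation}
If such a profile exists, then $c$ is called {\em admissible}.
\end{definition}

In \cite[Definition 2.1]{BCM3} profiles are continuous and a.e.\ differentiable, and they are understood to be of class $C^2$ wherever $D(\phi)\neq0$; see the discussion after that definition. A continuous monotone function that is $C^1$ outside three of its level sets is locally absolutely continuous. So we are dealing with the same profiles.

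We say that the profile in a given class is {\em unique up to shifts and stretchings at level} $\gamma$ if there is a profile $\phi$, equal to $\gamma$ only at $\xi=0$, such that the class consists exactly of the functions
\[
\xi\mapsto\begin{cases}
\phi(\xi-\xi_-)&\mbox{if }\xi<\xi_-,\\
\gamma&\mbox{if }\xi_-\le\xi\le\xi_+,\\
\phi(\xi-\xi_+)&\mbox{if }\xi>\xi_+,
\end{cases}
\qquad\mbox{with }-\infty<\xi_-\le\xi_+<\infty.
\]
In particular, plateaus of every length then occur. Some of the claims involve one of the following conditions, where $L>0$ and $\tau\in(0,1)$ are constants:
\begin{align}
|g(u)|&\le L|u-\gamma| &&\mbox{for $u$ near $\gamma$, on at least one side of $\gamma$;}\label{e:lip}\\
|g(u)|&\ge L|u-\gamma|^\tau &&\mbox{for $u$ near $\gamma$, on both sides of $\gamma$.}\label{e:steep}
\end{align}

\begin{theorem}\label{th:main}
Let {\rm (f)}, {\rm (D)} and {\rm (g)} hold, and suppose that the set $\mathcal J$ of admissible speeds is not empty.
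\begin{enumerate}[(a)]
\item Let $\alpha>\gamma$. Then $\mathcal J$ is a single point, and the profile is unique up to shifts.

\item Let $\alpha=\gamma$. Then $\mathcal J$ is a bounded interval, which is closed under \eqref{e:steep}. For each $c\in\mathcal J$ the profile is unique up to shifts and stretchings at level $\gamma$.

\item Let $\alpha<\gamma$. Then $\mathcal J$ is a bounded interval. To each $c\in\operatorname{int}\mathcal J$ there corresponds $\lambda_c<0$ such that a profile with speed $c$ and slope $\lambda<0$ at level $\gamma$ exists if and only if $\lambda\in[\lambda_c,0)$. This profile takes the value $\gamma$ only once and is unique up to shifts.

Under \eqref{e:steep} the interval $\mathcal J$ is closed, and each $c\in\mathcal J$ has a profile with slope $\lambda=0$ at level $\gamma$. The latter is unique up to shifts and stretchings at level $\gamma$.
\end{enumerate}
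In all cases, every profile satisfies $\phi'<0$ wherever $\phi\notin\{0,\alpha,\gamma,1\}$. It also satisfies $\phi'<0$ where $\phi=\gamma$ if $\alpha>\gamma$, or if $\alpha<\gamma$ and \eqref{e:lip} holds.
\end{theorem}

This is \cite[Theorem 2.1]{BCM3}, except that $D\in C^1[0,1]$ is assumed there. Conditions on $f$, $D$, $g$ ensuring $\mathcal J\ne\varnothing$ are a separate matter, for which we refer to \cite[Theorems 2.2 and 2.3]{BCM3}.

\section{Reduction to a first-order problem}\label{s:red}

Set $Z:=\{0,\alpha,\gamma,1\}$. For $c\in\R$ we look for $w\in C^0[0,1]\cap C^1([0,1]\setminus Z)$ such that
\begin{equation}\label{e:P}
\begin{cases}
\dot w=\sgn(D)\,(c-h)-Dg/w&\mbox{in }[0,1]\setminus Z,\\
w>0&\mbox{in }[0,1]\setminus Z,\\
w(0)=w(\alpha)=w(1)=0.
\end{cases}
\end{equation}
The points $a:=\min\{\alpha,\gamma\}$ and $b:=\max\{\alpha,\gamma\}$ divide $[0,1]$ into three intervals. We call them {\em arcs} and orient them as follows:
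\[
I_1\ \mbox{ from $0$ to $a$},\qquad I_2\ \mbox{ from $b$ to $a$},\qquad I_3\ \mbox{ from $b$ to $1$}.
\]
The arc $I_2$ is a point if $\alpha=\gamma$. Thus we move to the right where $Dg<0$ and to the left where $Dg>0$. On an arc of length $\ell>0$ we regard all functions as depending on the distance $r\in[0,\ell]$ from the initial point. On every such arc, the equation in \eqref{e:P} becomes
\begin{equation}\label{e:arc}
\frac{dw}{dr}=k+\frac pw,\qquad\mbox{where}\quad p:=|Dg|,\quad
k:=\begin{cases}c-h&\mbox{on arcs contained in }[0,\gamma],\\ h-c&\mbox{on arcs contained in }[\gamma,1].\end{cases}
\end{equation}
Note that $p>0$ in $(0,\ell)$ and $|k|\le K:=\max_{[0,1]}|h-c|$. Hence $w+Kr$ is increasing for every positive solution of \eqref{e:arc} in $(0,\ell)$. If such a solution is continuous in $[0,\ell]$, then monotone convergence gives
\begin{equation}\label{e:int}
w(r)=w(0)+\int_0^rk+\int_0^r\frac pw,\qquad0\le r\le\ell.
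\end{equation}
In particular, $p/w$ is integrable on the whole arc. Another consequence of \eqref{e:int} is
\begin{equation}\label{e:lin}
w(r_0)=0\quad\Longrightarrow\quad w(r)\le K(r_0-r)\ \mbox{ for }0\le r\le r_0.
\end{equation}

\begin{proposition}\label{p:red}
Fix $c\in\R$.
\begin{enumerate}[(i)]
\item Every profile $\phi$ with speed $c$ determines a solution $w$ of \eqref{e:P} through
\begin{equation}\label{e:link}
\phi'=-\frac{w(\phi)}{|D(\phi)|}\qquad\mbox{wherever }\phi\notin\{0,\alpha,1\}.
\end{equation}
\item A solution $w$ of \eqref{e:P} comes from a profile if and only if
\begin{equation}\label{e:T}
|D|/w\ \mbox{ is integrable in a neighborhood of }\gamma.
\end{equation}
\item Let $w$ satisfy \eqref{e:P} and \eqref{e:T}. If $w(\gamma)>0$, then the corresponding profile takes the value $\gamma$ only once and is unique up to shifts. If $w(\gamma)=0$, then it is unique up to shifts and stretchings at level $\gamma$.
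\end{enumerate}
\end{proposition}

\begin{proof}
We begin with $(i)$. Identity \eqref{e:weak} says precisely that $D(\phi)\phi'$ agrees a.e.\ with a continuous function $V$ such that
\begin{equation}\label{e:V}
V+c\phi-f(\phi)\in C^1(\R),\qquad\left(V+c\phi-f(\phi)\right)'=-g(\phi).
\end{equation}
On an interval where $\phi$ is constant we thus have $V=0$ and $g(\phi)=0$. In particular, $V$ is constant on each level set of $\phi$, and so $V=z(\phi)$ where $0<\phi<1$. The function $z$ is continuous in $(0,1)$, because compact subsets of $(0,1)$ have compact preimages under $\phi$. Since $z\le0$ in $(0,\alpha)$ and $z\ge0$ in $(\alpha,1)$, we have $z(\alpha)=0$.

Where $\phi\notin\{0,\alpha,1\}$ we have $\phi'=V/D(\phi)$. Hence $\phi$ and $V$ are $C^1$ there, and $V'=(h(\phi)-c)\phi'-g(\phi)$. A zero of $V$ in this set is a local extremum of $V$. At such a point $V'=\phi'=0$, and therefore $g(\phi)=0$. It follows that $\phi'<0$ wherever $\phi\notin Z$, and the chain rule gives $\dot z=h-c-Dg/z$ outside $Z$. So $w:=|z|=-\sgn(D)z$ satisfies \eqref{e:link} and the first two lines of \eqref{e:P}.

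As $w+Kr$ is monotone along $I_1$ and $I_3$, the limits $w(0^+)$ and $w(1^-)$ exist in $[0,\infty]$. Suppose that $w(0^+)>0$. By \eqref{e:link}, $|\phi'|$ stays away from zero while $\phi$ is small and positive, so $\phi$ has a first zero $\xi_0\in\R$. Then $|V|\to w(0^+)>0$ as $\xi\to\xi_0^-$, whereas $V=0$ in $[\xi_0,\infty)$. This contradicts the continuity of $V$. Hence $w(0^+)=0$, and $w(1^-)=0$ in the same way.

We turn to $(ii)$ and $(iii)$. Let $\phi$ be a profile and write $\{\phi=\gamma\}=[\xi_-,\xi_+]$. Since $V$ vanishes on plateaus, $\xi_-=\xi_+$ if $w(\gamma)>0$. Every other level $u\in(0,1)$ is attained at a single point $\xi(u)$, because $g(u)\ne0$. The function $\xi(\cdot)$ is continuous in $(0,\gamma)$ and in $(\gamma,1)$, and its derivative is $-|D|/w$ for $u\ne\alpha$. Therefore
\begin{equation}\label{e:inverse}
\xi(u)=\xi_++\int_u^\gamma\frac{|D|}w\quad(0<u<\gamma),\qquad
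\xi(u)=\xi_--\int_\gamma^u\frac{|D|}w\quad(\gamma<u<1).
\end{equation}
Thus \eqref{e:T} holds, and $\phi$ is determined by $w$, $\xi_-$ and $\xi_+$.

Conversely, let $w$ satisfy \eqref{e:P} and \eqref{e:T}. Choose any $\xi_-\le\xi_+$, with $\xi_-=\xi_+$ if $w(\gamma)>0$. If $\alpha\ne\gamma$, then $|D|/w$ is integrable near $\alpha$ as well, because $|Dg|/w$ is integrable and $g(\alpha)\ne0$. So the integrals in \eqref{e:inverse} are finite. Define $\phi$ by inverting \eqref{e:inverse}, set $\phi=\gamma$ in $[\xi_-,\xi_+]$, and extend $\phi$ by $1$ and by $0$ to the remaining half-lines, if any. Then $\phi$ is continuous, non-increasing and satisfies \eqref{e:infty}. It is $C^1$ outside a finite set, and hence locally absolutely continuous. The function $V:=-\sgn(D(\phi))\,w(\phi)$ is continuous by the last line of \eqref{e:P}. Outside a finite set it equals $D(\phi)\phi'$ and satisfies the equation in \eqref{e:V}: this follows from the chain rule where $\phi\notin Z$, and from $V=g(\phi)=0$ on the intervals where $\phi$ is constant. By continuity, \eqref{e:V} holds in all of $\R$. So $\phi$ is a profile, and it determines the given $w$.
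\end{proof}

Condition \eqref{e:T} clearly holds if $w(\gamma)>0$. The next lemma concerns the other case.

\begin{lemma}\label{l:cross}
Let $w$ be a solution of \eqref{e:P} with $w(\gamma)=0$.
\begin{enumerate}[(i)]
\item If $\alpha>\gamma$, or if $\alpha<\gamma$ and \eqref{e:lip} holds, then \eqref{e:T} fails.
\item If $\alpha\le\gamma$ and \eqref{e:steep} holds, then \eqref{e:T} is satisfied.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d:=|u-\gamma|$; only small values of $d$ matter.

In $(i)$ we have $D(\gamma)\ne0$, so it suffices to show that $w=O(d)$ on one side of $\gamma$. If $\alpha>\gamma$, then $\gamma$ is the final point of $I_1$ and \eqref{e:lin} applies. If $\alpha<\gamma$, then $\gamma$ is the initial point of both $I_2$ and $I_3$. By \eqref{e:lip}, on one of these arcs $p\le Cr$ for small $r=d$. Choose $A>0$ with $K+C/A\le A$. The function $w-Ar$ vanishes at $r=0$ and, for small $r$, has non-positive derivative wherever it is positive. Hence $w\le Ar$ for small $r$.

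For $(ii)$, fix either side of $\gamma$ and let $G(d)>0$ be the integral of $p/w$ over the interval between $\gamma$ and $u$. Whether $\gamma$ is the initial or the final point of the arc, \eqref{e:int} gives
\[
G\le w+Kd.
\]
Set $\theta:=\sqrt\tau\in(0,1)$. At the points where $w\le d^\theta$ we have $G\le(1+K)d^\theta$, and then $G^\theta\le(1+K)d^\tau\le(1+K)|g|/L$ by \eqref{e:steep}. At the other points $1/w<d^{-\theta}$. Since $|D|=p/|g|$, in both cases
\[
\frac{|D|}{w}\le\frac{1+K}{L}\,G^{-\theta}\,\frac pw+\max|D|\,d^{-\theta}.
\]
Both terms are integrable near $d=0$, because $G^{-\theta}p/w$ is the derivative in $d$ of the bounded function $G^{1-\theta}/(1-\theta)$.
\end{proof}

\section{Solvability of the initial-value problem}\label{s:first}

Fix an arc of length $\ell>0$. The speed enters \eqref{e:arc} only through an additive constant in $k$, namely
\[
\kappa:=c\ \mbox{ on arcs contained in }[0,\gamma],\qquad\kappa:=-c\ \mbox{ on arcs contained in }[\gamma,1].
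\]
In this section a solution of \eqref{e:arc} is a function that is continuous in $[0,\ell]$, and is positive, of class $C^1$ and satisfies the equation in $(0,\ell)$.

\begin{lemma}\label{l:ivp}
For all $\kappa\in\R$ and $s\ge0$, Equation \eqref{e:arc} has exactly one solution $w_{\kappa,s}$ with $w_{\kappa,s}(0)=s$. Moreover:
\begin{enumerate}[(a)]
\item for each $r\in[0,\ell]$, the value $w_{\kappa,s}(r)$ is continuous in $(\kappa,s)$ and non-decreasing in both $\kappa$ and $s$;
\item if $\kappa_1<\kappa_2$, then $w_{\kappa_1,0}<w_{\kappa_2,0}$ at every point of $(0,\ell]$ where $w_{\kappa_1,0}>0$;
\item if $\kappa_1<\kappa_2$, then $w_{\kappa_1,s}(\ell)\le w_{\kappa_2,0}(\ell)$ for all sufficiently small $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_1,w_2$ be solutions corresponding to arbitrary $\kappa_1,\kappa_2$. Their difference $y:=w_1-w_2$ satisfies
\begin{equation}\label{e:diff}
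\frac{dy}{dr}=\kappa_1-\kappa_2-\frac{p}{w_1w_2}\,y\qquad\mbox{in }(0,\ell).
\end{equation}
So $dy/dr\le\kappa_1-\kappa_2$ wherever $y>0$. With $y^+:=\max\{y,0\}$, we obtain the contraction estimate
\begin{equation}\label{e:contr}
y^+(r)\le y^+(r_0)+(\kappa_1-\kappa_2)^+(r-r_0),\qquad0\le r_0\le r\le\ell.
\end{equation}
Taking $r_0=0$, and also exchanging $w_1$ with $w_2$, we get uniqueness and $(a)$.

For existence we use the following observation. If $0<r_0<\ell$ and a continuous function $w\ge0$ satisfies \eqref{e:int} in $[0,r_0]$, with $p/0=\infty$, then $w(r_0)>0$. Otherwise \eqref{e:lin} and $p(r_0)>0$ would make $p/w$ non-integrable.

Let $s>0$, and let $[0,r_0)$, with $r_0\le\ell$, be the maximal interval in which the local solution with $w(0)=s$ exists and is positive. This solution is bounded, since $dw/dr\le K+\max p$ wherever $w\ge1$. As $w+Kr$ is monotone, $w$ extends continuously to $r_0$. If $r_0<\ell$, then $w(r_0)>0$ by the observation, against maximality. So $r_0=\ell$ and $w_{\kappa,s}$ exists. As $s\downarrow0$, the functions $w_{\kappa,s}$ decrease and converge uniformly, by \eqref{e:contr}. Their limit vanishes at $0$ and satisfies \eqref{e:int} by monotone convergence. By the observation it is positive in $(0,\ell)$, and so it is the solution $w_{\kappa,0}$.

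For $(b)$, note that $y:=w_{\kappa_1,0}-w_{\kappa_2,0}\le0$ by $(a)$. Suppose that $y=0$ at a point $r\in(0,\ell]$ where $w_{\kappa_1,0}>0$. By \eqref{e:diff}, the left derivative of $y$ at $r$ is $\kappa_1-\kappa_2<0$. Then $y>0$ immediately to the left of $r$, a contradiction.

For $(c)$, the inequality $w_{\kappa_1,s}(\ell/2)<w_{\kappa_2,0}(\ell/2)$ holds for $s=0$ by $(b)$, and hence for small $s$ by $(a)$. Now apply \eqref{e:contr} with $r_0=\ell/2$ and $r=\ell$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\phi$ be a profile and $w$ the corresponding solution of \eqref{e:P}. By \eqref{e:link}, $\phi'<0$ wherever $\phi\notin Z$. If $\alpha>\gamma$, or if $\alpha<\gamma$ and \eqref{e:lip} holds, then $w(\gamma)>0$ by Proposition \ref{p:red} $(ii)$ and Lemma \ref{l:cross} $(i)$. In these cases $\phi'<0$ also where $\phi=\gamma$. This proves the final claims of the theorem.

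\smallskip
{\em The case $\alpha>\gamma$.} Each arc starts at $0$ or at $\alpha$, where $w$ vanishes. By Lemma \ref{l:ivp}, Problem \eqref{e:P} has at most one solution for each $c$. If $c$ is admissible, then $w(\gamma)>0$, and the profile is unique up to shifts by Proposition \ref{p:red} $(iii)$. Suppose that $c_1<c_2$ are both admissible, with solutions $w_1,w_2$. On $I_1$, where $\kappa=c$, Lemma \ref{l:ivp} $(b)$ gives $w_1(\gamma)<w_2(\gamma)$. On $I_2$, where $\kappa=-c$, it gives $w_2(\gamma)<w_1(\gamma)$. This contradiction proves $(a)$.

\smallskip
{\em The case $\alpha\le\gamma$.} Now $I_1$ starts at $0$, while $I_2$ and $I_3$ start at $\gamma$. Given $c\in\R$ and $s\ge0$, solve \eqref{e:arc} with initial value $0$ on $I_1$, and with initial value $s$ on $I_2$ and $I_3$. Let $E_i(c,s)\ge0$ be the value of the solution at the final point of $I_i$; if $\alpha=\gamma$ we set $E_2(c,s):=s$. Through $s=w(\gamma)$, the solutions of \eqref{e:P} with their speeds correspond bijectively to the points of
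\[
\mathcal S:=\left\{(c,s)\in\R\times[0,\infty):\ E_1(c,s)=E_2(c,s)=E_3(c,s)=0\right\}.
\]
By Lemma \ref{l:ivp} $(a)$, the functions $E_i$ are continuous and non-decreasing in $s$. With respect to $c$, the functions $E_1,E_2$ are non-decreasing and $E_3$ is non-increasing. For $(c,s)\in\mathcal S$, identity \eqref{e:int} at the final points of $I_3$ and $I_1$ yields
\[
\frac{s+f(1)-f(\gamma)}{1-\gamma}<c<\frac{f(\alpha)}{\alpha}.
\]
Hence $\mathcal S$ is compact. By the monotonicity in $s$, it has the form
\[
\mathcal S=\left\{(c,s):\ c\in\mathcal K,\ 0\le s\le s_c\right\},\qquad\mathcal K:=\left\{c:\ (c,0)\in\mathcal S\right\},
\]
for some numbers $s_c\ge0$. By the monotonicity in $c$, the compact set $\mathcal K$ is an interval.

Proposition \ref{p:red} $(i)$ gives $\mathcal J\subseteq\mathcal K$, so $\mathcal J$ is bounded. Under \eqref{e:steep}, for each $c\in\mathcal K$ the solution with $s=0$ satisfies \eqref{e:T}, by Lemma \ref{l:cross} $(ii)$. It therefore comes from a profile, unique up to shifts and stretchings at level $\gamma$, and $\mathcal J=\mathcal K$ is closed. When $\alpha<\gamma$, by \eqref{e:link} these are exactly the profiles with slope $0$ at level $\gamma$. This proves all the claims that involve \eqref{e:steep}, which we no longer assume.

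\smallskip
{\em End of the proof of $(b)$.} Here $s_c=0$, so each $c\in\mathcal K$ has a single solution $w_c$ of \eqref{e:P}. The uniqueness claim follows from Proposition \ref{p:red} $(iii)$. Let $c_1<c<c_2$ with $c_1,c_2\in\mathcal J$. Then $c\in\mathcal K$, and Lemma \ref{l:ivp} $(a)$ gives
\[
w_c\ge w_{c_1}\ \mbox{ in }[0,\gamma],\qquad w_c\ge w_{c_2}\ \mbox{ in }[\gamma,1].
\]
Since $w_{c_1}$ and $w_{c_2}$ satisfy \eqref{e:T}, so does $w_c$. Hence $c\in\mathcal J$, and $\mathcal J$ is an interval.

\smallskip
{\em End of the proof of $(c)$.} Let $c_1<c<c_2$ with $c_1,c_2\in\mathcal K$. For small $s>0$, Lemma \ref{l:ivp} $(c)$ gives
\[
E_2(c,s)\le E_2(c_2,0)=0,\qquad E_3(c,s)\le E_3(c_1,0)=0,
\]
while $E_1(c,s)=E_1(c,0)=0$. So $s_c>0$ for every $c\in\operatorname{int}\mathcal K$. Solutions with $s>0$ satisfy \eqref{e:T}, whence
\[
\operatorname{int}\mathcal K\subseteq\mathcal J\subseteq\mathcal K.
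\]
Thus $\mathcal J$ is an interval with the same interior as $\mathcal K$. For $c$ in this interior, Proposition \ref{p:red} shows that the profiles with negative slope at level $\gamma$ correspond bijectively, up to shifts, to the values $s\in(0,s_c]$, and that each of them takes the value $\gamma$ only once. By \eqref{e:link}, the slope is $\lambda=-s/|D(\gamma)|$. It therefore ranges exactly over $[\lambda_c,0)$, with $\lambda_c:=-s_c/|D(\gamma)|$.
\end{proof}

\end{document}
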